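\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\begin{document}

\begin{center}
{\bf On the Inadmissibility of the Analysis of Covariance Test\\ with Three or More Covariates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
We consider testing a $p$-variate normal mean, or a treatment effect, in the presence of $q$ random covariates. The standard procedure is the likelihood ratio test, which for $p=1$ is the analysis of covariance $t$ test. Marden and Perlman (1980) found it to be admissible among invariant tests at conventional levels, which leaves open its admissibility among all tests. We answer this question in the negative for $q\geq 3$. For normal covariates, every $p\geq1$, every sample size for which the test exists, and every level $\alpha\in(0,1)$, we construct a test with size exactly $\alpha$ and strictly larger power at every alternative. It is given in closed form up to one small constant. Inverting it gives an exact confidence region which covers every false value less often than the usual one. For $p=1$ and balanced randomized experiments, we obtain a single test which dominates the $t$ test for all absolutely continuous covariate distributions. The proofs bound the power by a tangent and absorb the slope into the sampling distribution. This leads to a dual problem of Stein estimation for the nuisance regression coefficients.

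\medskip
\noindent {\it AMS 2020 subject classifications:} 62C15, 62H15, 62J07, 62J10

\noindent {\it Keywords and phrases:} Analysis of covariance, Ancillarity, Dominance, Inadmissibility, Likelihood ratio test, Means with covariates, Randomization, Similar test, Stein estimation.
}

\section{Introduction}

\subsection{The model and problem}

Consider the model
\begin{equation}\label{model}
Y=e\tau'+WB+\mathcal{E},\qquad n\geq p+q+1,
\end{equation}
where the $n\times p$ response matrix $Y$, the $n\times q$ covariate matrix $W$ and the unit vector $e\in\R^n$ are observed. The rows of $\mathcal{E}$ are independent $N_p(0,\Sigma)$ vectors, independent of $(e,W)$. The parameters $\tau\in\R^p$, $B$ and $\Sigma>0$ are unknown, and we test $H_0:\tau=0$ against $\tau\neq0$. We treat two designs.

\begin{enumerate}
\item[{\bf (N)}] {\it Normal covariates.} The vector $e$ is fixed and the rows of $W$ are independent $N_q(0,\Omega)$, with $\Omega>0$ known or unknown. For $e=n^{-1/2}(1,\ldots,1)'$, this is the problem of means with covariates: a $(p+q)$-variate normal sample is observed, the last $q$ means are known to vanish, and the first $p$ are under test. The two-sample problem with a common normal covariate distribution takes this form once the grand mean is removed.

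\item[{\bf (R)}] {\it Balanced randomization.} Here $p=1$. There are $2k$ subjects, whose covariate vectors are i.i.d.\ with an unknown Lebesgue density $f$ on $\R^q$. Independently of these, $k$ subjects are selected at random for treatment, and $e$ has entries $\pm(2k)^{-1/2}$ according to the assignment. The linear model includes an intercept. Centering removes it and gives (\ref{model}), with $n=2k-1$ and with $\R^n$ identified with the vectors of $\R^{2k}$ whose entries sum to zero.
\end{enumerate}

Put $m=n-q$, $H=W(W'W)^{-1/2}$, and
\begin{equation}\label{stats}
\begin{gathered}
U=H'e,\qquad V=(1-\|U\|^2)^{1/2},\qquad X=H'Y,\\
Z=Y'(I-HH')e/V,\qquad S=Y'(I-HH')Y,\qquad R^2=Z'S^{-1}Z.
\end{gathered}
\end{equation}
These are well defined almost surely. The vector $U$ measures covariate imbalance, and $Z/V$ is the least squares estimator of $\tau$. The likelihood ratio test (LRT) rejects for large $R^2$, whose null distribution is Beta$(p/2,(m-p)/2)$. With $P$ the corresponding $p$-value, the level $\alpha$ LRT is
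$$\varphi_0=\I\{P\leq\alpha\}.$$
For $p=1$, this is the two-sided analysis of covariance $t$ test with $m-1$ degrees of freedom. A test \emph{dominates} $\varphi_0$ if its rejection probability is nowhere larger under $H_0$, nowhere smaller under the alternative, and somewhere different. The question is whether such a test exists.

\subsection{Motivation and overview of findings}

The problem goes back to Cochran and Bliss (1948) and Rao (1949). When $(e,W)$ is held fixed, $\varphi_0$ is admissible (see Kiefer and Schwartz, 1965). For design (N), Marden and Perlman (1980) characterized the tests which are admissible within the class of invariant tests. Their group includes the transformations $Y\mapsto Y+WB_0$. The LRT is admissible in that class up to a threshold level, which exceeds the conventional levels, and is inadmissible beyond it. They recommended it over its competitors on grounds of power and simplicity. Marden (1983) extended the invariant theory to the general multivariate analysis of variance problem, and Tsai (2017) revisited Rao's $U$ test and the overall $T^2$ test. To our knowledge, the admissibility of the LRT among \emph{all} tests at conventional levels has remained undecided. Our findings and method are as follows.

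\begin{enumerate}
\item[{\bf (A)}] For design (N) and $q\geq3$, the LRT is inadmissible at every level (Theorem \ref{normalthm}). The dominating test is similar and is strictly more powerful at every alternative. It also yields an improvement on the usual confidence ellipsoid (Corollary \ref{region}). Unlike the LRTs in the examples discussed by Perlman and Wu (1999), the test being dominated is itself similar and unbiased.

The closest earlier results concern estimation. Building on Baranchik (1973), Brown (1990) showed that the least squares estimator of an intercept becomes inadmissible when the covariates are random, although it is admissible conditionally on them. Spiess (2017) obtained an unbiased improvement for a treatment effect with $q\geq3$ normal covariates, and Wang (1999) found the same paradox in estimating the coverage of confidence procedures. Theorem \ref{normalthm} establishes Brown's paradox for hypothesis testing. It does not follow from the estimation results, since the size must be held exactly and power must be gained at arbitrarily remote alternatives.

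\item[{\bf (B)}] For design (R) and $q\geq3$, one test, not depending on $f$, dominates the $t$ test for every $f$ (Theorem \ref{randthm}). Thus normality of the covariates is not the source of the phenomenon.

\item[{\bf (C)}] Our method is adapted from Kubokawa, Marchand and Strawderman (2014, Sections 3.2 and 4.2), who build on Brandwein and Strawderman's work on concave losses. To improve on a predictive density, they bound a nonlinear dual loss by its tangent, absorb the slope into the sampling density, and apply Stein's theory to the reweighted model. We apply these steps to the power, viewed as a function of the threshold for $P$. The slope is now the likelihood ratio on the boundary of the rejection region, and absorbing it produces the cross-product term in the risk of a shrinkage estimator of the nuisance mean.

The tangent bound has a remainder which is significant at remote alternatives. We offset it by moving a little size to badly balanced designs, which account for most type II errors at such alternatives. Letting the conditional level depend on an ancillary is an idea of Cox (1958). Sharing the level unequally between two tails according to a nuisance statistic appears in Hoff and Yu (2019) and Sengupta and Janson (2024), where the aim is a gain at favoured parameter values rather than dominance.
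\end{enumerate}

Section \ref{prelim} contains the power bounds common to both designs. Sections \ref{normal} and \ref{random} treat designs (N) and (R). The cases $q=1,2$ are not decided here.

\section{Definitions, preliminary results. A dual estimation problem}\label{prelim}

\subsection{Canonical form and a class of similar tests}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $i_j$ for the $j$th coordinate vector of the space at hand, and $X_1$ for the first column of a matrix $X$. Let
$$\Gamma=(W'W)^{1/2}B,\qquad N=X-\Gamma,\qquad \omega=S^{-1/2}Z/R.$$
Let $r(s)$ be the upper $s$-quantile of the null distribution of $R$, so that $R=r(P)$. The function $r$ is decreasing and continuously differentiable on $(0,1)$. Fix $\alpha\in(0,1)$ and set
$$\alpha_0=\tfrac12\min(\alpha,1-\alpha),\qquad \mathcal{I}=[\alpha-\alpha_0,\alpha+\alpha_0],\qquad \rho=r(\alpha-\alpha_0)<1.$$

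We argue conditionally, so that $\Gamma$ is a fixed $q\times p$ matrix. The remaining randomness in the design is denoted by $d$.
\begin{itemize}
\item In design (N), we condition on $W'W$ and take $d=U$. Since $H$ is uniform on the Stiefel manifold and independent of $W'W$, the vector $U$ is spherically symmetric, with $V^2\sim\mbox{Beta}(m/2,q/2)$.
\item In design (R), we condition on $W$ and take $d=e$.
\end{itemize}
In both cases $d$ and $-d$ have the same distribution, and $U$ is an odd function of $d$.

\begin{lemma}\label{canon}
Let $\Sigma=I$.
\begin{enumerate}
\item[{\bf (a)}] Under $H_0$, the variables $d,N,S,\omega,P$ are independent. The entries of $N$ are i.i.d.\ $N(0,1)$, $S$ is Wishart$_p(m,I)$, $\omega$ is uniform on the unit sphere of $\R^p$, and $P$ is uniform on $(0,1)$.
\item[{\bf (b)}] The likelihood ratio of $(d,X,Z,S)$ for $\tau=ti_1$ against $\tau=0$, at the same $\Gamma$, is $\Lambda(P)$, where
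\begin{equation}\label{LR}
\Lambda(s)=e^{\xi(s)-t^2/2},\qquad \xi(s)=t\,U'N_1+tV r(s)\,i_1'S^{1/2}\omega.
\end{equation}
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} Given $(e,W)$, take an orthonormal basis of the orthogonal complement of the columns of $W$, with first vector $(I-HH')e/V$. The coordinates of $Y$ in this basis form an $m\times p$ matrix $Y_*$ with first row $Z'$ and with $Y_*'Y_*=S$. The matrices $X$ and $Y_*$ have independent normal entries of unit variance. We have $EX=\Gamma+U\tau'$ and $EZ=V\tau$, and the other rows of $Y_*$ have mean zero. Part (b) follows, since $\|U\|^2+V^2=1$ and $Z=r(P)S^{1/2}\omega$. Under $H_0$, the matrix $Y_*S^{-1/2}$ is uniform on the Stiefel manifold and independent of $S$. Its first row $R\omega'$ is therefore spherically symmetric, which gives (a). \qed

\begin{definition}\label{class}
Let $b\geq1$, let $L$ be a matrix with $q$ columns and $\|L\|\leq L_0$, let $a(d)$ be an odd vector function with $\|a\|\leq1$, and let $\lambda(d)$ be an even real function with $|\lambda|\leq3$ and $E\lambda(d)=0$. Assume that, for some $v_0\in(0,1)$ and $\pi_0>0$, and with $\kappa=(1-\rho)v_0^2/2$,
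\begin{enumerate}
\item[(i)] $a(d)=0$ and $\lambda(d)\geq0$ whenever $V<v_0$;
\item[(ii)] $\Pr(V^2\leq\kappa,\ \lambda(d)\geq1)\geq\pi_0$.
\end{enumerate}
Put
$$Q=Q(X,S)=b+\tr(LXS^{-1}X'L'),\qquad g=\frac{a(d)'LXS^{-1}Z}{RQ}=\frac{a(d)'LXS^{-1/2}\omega}{Q}.$$
For $0<\eps\leq\alpha_0/2$, define
\begin{equation}\label{test}
\varphi_\eps=\I\{P\leq\alpha+h\},\qquad h=\eps g+\eps^2\lambda(d)/Q.
\end{equation}
\end{definition}

Since $|g|\leq Q^{-1/2}\leq1$ and $\eps\leq1/8$, we have
\begin{equation}\label{hbound}
|h|\leq2\eps Q^{-1/2}\leq\alpha_0,
\end{equation}
so that $\alpha+h\in\mathcal{I}$. Both $\varphi_0$ and $\varphi_\eps$ are invariant under $Y\mapsto YA$ for nonsingular $A$. We may and do assume from now on that $\Sigma=I$ and $\tau=ti_1$, where $t^2$ is the original value of $\tau'\Sigma^{-1}\tau$ and $t\geq0$. The symbol $E_0$ refers to the distribution in Lemma \ref{canon}(a), and we set
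$$\Delta=E_{t,\Gamma}(\varphi_\eps-\varphi_0),\qquad D=b+\|L\Gamma\|^2,\qquad G=1+\|N\|^2+\tr S.$$
The letters $c,C$ denote positive finite constants which may change from line to line. They depend only on $p,q,n,\alpha,v_0,\pi_0,L_0$, and never on $t$, $\Gamma$, $b$ or $\eps$.

\begin{lemma}\label{Qlemma}
We have $1/Q\leq CG^2/D$. Moreover, for $u\in\R^q$ with $\|u\|\leq1$,
\begin{equation}\label{Qlower}
E_0\,\frac{1}{Q(\Gamma+tui_1'+N,S)}\geq\frac{c}{(1+t)^2D}.
\end{equation}
\end{lemma}
\noindent{\bf Proof.} For vectors or matrices $x,y$ of the same size and $b\geq1$,
\begin{equation}\label{peetre}
b+\|x\|^2\leq2\,(b+\|x+y\|^2)(1+\|y\|^2).
\end{equation}
Since $Q\geq(b+\|LX\|^2)/(1+\tr S)$, the first claim follows with $x=L\Gamma$ and $y=LN$. For the second, on the event $\{\|N\|\leq1,\ S\geq I\}$ the denominator in (\ref{Qlower}) is at most $b+(\|L\Gamma\|+L_0(1+t))^2\leq C(1+t)^2D$. \qed

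\subsection{A tangent bound for the power}

The next result reduces the comparison of powers to the study of the linear term
\begin{equation}\label{M}
M=E_0\,[\,g\,\Lambda(\alpha)\,].
\end{equation}

\begin{proposition}\label{tangent}
For the tests of Definition \ref{class}:
\begin{enumerate}
\item[{\bf (a)}] $\varphi_\eps$ has rejection probability $\alpha$ throughout $H_0$;
\item[{\bf (b)}] $\Delta\geq\eps M-C\eps^2t^2(1+t)^6/D$ for all $t>0$;
\item[{\bf (c)}] there is a constant $T_0\geq1$, depending only on $p,q,n,\alpha,v_0,\pi_0,L_0$, such that $\Delta\geq\eps M+c\,\eps^2t^{-2}e^{-\kappa t^2/2}/D$ for all $t\geq T_0$.
\end{enumerate}
\end{proposition}
\noindent{\bf Proof.} The variable $h$ is a function of $(d,N,S,\omega)$, so Lemma \ref{canon} gives
\begin{equation}\label{exact}
\Delta=E_0\int_\alpha^{\alpha+h}\Lambda(s)\,ds.
\end{equation}
For $t=0$, this equals $E_0h$. It vanishes because $d$ is independent of $(N,S,\omega)$ and $Ea(d)=0$, $E\lambda(d)=0$. This proves (a).

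The map $(d,\omega)\mapsto(-d,-\omega)$ preserves the null distribution, leaves $g$, $h$ and $V$ unchanged, and changes the sign of $\xi$. Hence $\Lambda$ may be replaced by
$$K(s)=e^{-t^2/2}\cosh\xi(s)$$
in (\ref{M}) and (\ref{exact}), also after restriction to an event determined by $V$. By Taylor's formula and (\ref{hbound}),
\begin{equation}\label{taylor}
\int_\alpha^{\alpha+h}K(s)\,ds\ \geq\ \eps gK(\alpha)+\frac{\eps^2}{Q}\Big\{\lambda K(\alpha)-2\sup_{\mathcal{I}}|K'|\Big\}.
\end{equation}
Let $\bar\xi=t|U'N_1|+\rho tV\sqrt{S_{11}}$ and $\bar\Lambda=e^{\bar\xi-t^2/2}$. On $\mathcal{I}$ we have $|\xi|\leq\bar\xi\leq t\sqrt{2G}$ and $|\xi'|\leq Ct\sqrt G$. Using $\sinh y\leq ye^y$ and $\cosh y-1\leq y^2e^y$ for $y\geq0$, we obtain
\begin{equation}\label{Kbounds}
K(\alpha)\leq\bar\Lambda,\qquad |K(\alpha)-e^{-t^2/2}|+\sup_{\mathcal{I}}|K'|\leq Ct^2G\bar\Lambda.
\end{equation}
Since $2tV\sqrt{S_{11}}\leq t^2V^2+S_{11}$,
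$$\bar\Lambda\leq\big(e^{tU'N_1}+e^{-tU'N_1}\big)e^{-t^2\|U\|^2/2}\;e^{\rho S_{11}/2}\;e^{-(1-\rho)t^2V^2/2}.$$
The factors $e^{\pm tU'N_1-t^2\|U\|^2/2}$ shift the mean of $N_1$ by $\pm tU$. The diagonal entries of $S$ are independent $\chi^2_m$ variables, and $\rho<1$. Therefore
\begin{equation}\label{moment}
E_0[\,G^3\bar\Lambda\mid d\,]\leq C(1+t)^6e^{-(1-\rho)t^2V^2/2}.
\end{equation}

{\bf (b)} As $E_0(\lambda/Q)=0$, we may replace $\lambda K(\alpha)$ by $\lambda\{K(\alpha)-e^{-t^2/2}\}$ when taking expectations in (\ref{taylor}). The claim then follows from Lemma \ref{Qlemma}, (\ref{Kbounds}) and (\ref{moment}).

{\bf (c)} Let $t\geq1$ and split (\ref{exact}) according to the value of $V$. By condition (i), $g$ vanishes outside $\{V\geq v_0\}$. By (\ref{taylor})--(\ref{moment}) and Lemma \ref{Qlemma}, this event therefore contributes at least
$$\eps M-C\eps^2t^8e^{-\kappa t^2}/D.$$
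On $\{V<v_0\}$, the quantity $h=\eps^2\lambda/Q$ is nonnegative and free of $\omega$. By Jensen's inequality, the average of $\Lambda(s)$ over $\omega$ is at least $e^{tU'N_1-t^2/2}$. Note that $\kappa<v_0^2$. Absorbing $e^{tU'N_1-t^2\|U\|^2/2}$ into the distribution of $N$, and using (ii) and (\ref{Qlower}), we find that this event contributes at least
$$\eps^2\,E_0\left[\frac{\I\{V^2\leq\kappa,\ \lambda\geq1\}\,e^{-t^2V^2/2}}{Q(\Gamma+tUi_1'+N,S)}\right]\geq\frac{c\,\eps^2t^{-2}e^{-\kappa t^2/2}}{D}.$$
It remains to take $T_0$ so large that $Ct^8e^{-\kappa t^2}\leq\frac12ct^{-2}e^{-\kappa t^2/2}$ for $t\geq T_0$. \qed

\subsection{The linear term under the reweighted model}

For $x>0$, let $\psi(x)=E[\omega_1\sinh(x\omega_1)]/x$. Then $\psi(x)\geq E\omega_1^2=1/p$, and $\psi(x)=\sinh(x)/x$ when $p=1$. From here on, $r$ without an argument stands for $r(\alpha)$.

\begin{lemma}\label{dual}
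With $\tilde X=\Gamma+tUi_1'+N$,
\begin{equation}\label{dualformula}
M=tr\,E_0\left[Ve^{-t^2V^2/2}\,\psi\big(trV\sqrt{S_{11}}\big)\,\frac{a(d)'L\tilde X_1}{Q(\tilde X,S)}\right].
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Let $y=trVS^{1/2}i_1$, so that
$$\Lambda(\alpha)=e^{tU'N_1-t^2\|U\|^2/2}\,e^{y'\omega}\,e^{-t^2V^2/2}.$$
The first factor changes the distribution of $X$ into that of $\tilde X$. By symmetry, $E[\omega e^{y'\omega}]=\psi(\|y\|)\,y$. Finally, $XS^{-1/2}y=trVX_1$ and $\|y\|=trV\sqrt{S_{11}}$. Fubini's theorem applies since $|g|\leq1$ and $\Lambda(\alpha)$ is integrable. \qed

\begin{remark}
{\rm Take $L=I$ and $a(d)=U$, and regard $\tilde X_1$ as an observation of $\Gamma_1+N_1$ with error $tU$. Then $tU'\tilde X_1/Q$ is the cross-product term in the squared error of a shrinkage estimator $(1-\eps/Q)\tilde X_1$. The other factors in (\ref{dualformula}) only reweight $V$ and $S_{11}$. This is the dual estimation problem, and its dimension is $q$ whatever the value of $p$.}
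\end{remark}

\section{Inadmissibility of the likelihood ratio test: the normal case}\label{normal}

In design (N), let $v_0$ be the median of $V$, and take
\begin{equation}\label{choice}
L=I_q,\quad b=1,\quad a(U)=U\,\I\{V\geq v_0\},\quad \lambda(U)=\I\{V<v_0\}-\I\{V\geq v_0\}.
\end{equation}
The conditions of Definition \ref{class} hold with $\pi_0=\Pr(V^2\leq\kappa)>0$.

\subsection{A Stein inequality}

The weights in (\ref{dualformula}) involve $S_{11}$, so we need a divergence inequality which holds conditionally on $S_{11}$. We use the following form of Anderson's (1955) inequality. If $\eta$ is a centered normal vector, $\eta_0$ is a fixed vector, and $\mathcal{C}$ is a symmetric convex set, then $\Pr(\eta-u\eta_0\in\mathcal{C})$ is nonincreasing in $u\geq0$.

\begin{lemma}\label{divergence}
Fix $s>0$ and a $q\times(p-1)$ matrix $X_2$. For $x\in\R^q$, let
$$j(x)=E_0\big[\,1/Q((x,X_2),S)\mid S_{11}=s\,\big],\qquad J(x)=j(x)\,x.$$
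Then $J$ is continuously differentiable and $\dv J\geq(q-2)\,j$.
\end{lemma}
\noindent{\bf Proof.} Partition $S$ after its first row and column, and put $\eta=S_{21}/s$ and $S_*=S_{22}-s\eta\eta'$. Given $S_{11}=s$, these are independent, with $\eta\sim N_{p-1}(0,I/s)$ and $S_*\sim\mbox{Wishart}_{p-1}(m-1,I)$ (Muirhead, 1982, Section 3.2). Also
$$Q((x,X_2),S)=1+\|x\|^2/s+\tr\{(X_2-x\eta')S_*^{-1}(X_2-x\eta')'\}.$$
For $p=1$, all terms involving $X_2$, $\eta$ or $S_*$ are absent.

The gradient of $1/Q$ in $x$ is bounded in norm by $2(1/s+\eta'S_*^{-1}\eta)^{1/2}$. This bound is integrable, because $\eta'S_*^{-1}\eta$ is distributed as $\|\eta\|^2$ divided by an independent $\chi^2_{m-p+1}$ variable, and $m-p+1\geq2$. Hence $j$ is continuously differentiable.

For $x\neq0$, write $X_2=x\eta_0'+X_\perp$ with $x'X_\perp=0$. For $u>0$,
$$\frac{Q((ux,X_2),S)}{u^2}=\frac{1+\tr(X_\perp S_*^{-1}X_\perp')}{u^2}+\|x\|^2\Big\{\frac1s+\Big(\eta-\frac{\eta_0}{u}\Big)'S_*^{-1}\Big(\eta-\frac{\eta_0}{u}\Big)\Big\}.$$
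Condition on $S_*$. As $u$ increases, the first term decreases, and the quadratic form decreases stochastically by Anderson's inequality. Thus $u^2j(ux)$ is nondecreasing in $u$. Differentiating at $u=1$ gives $x'\nabla j(x)\geq-2j(x)$, which also holds at $x=0$. The result follows from $\dv J=qj+x'\nabla j$. \qed

\begin{lemma}\label{gain}
For the choice (\ref{choice}) and $q\geq3$, we have $M\geq c\,t^2e^{-t^2}/D$ for all $t>0$ and all $\Gamma$.
\end{lemma}
\noindent{\bf Proof.} In (\ref{dualformula}), condition on $(V,S_{11},N)$. This fixes the weights, the last $p-1$ columns of $\tilde X$, and $y=\Gamma_1+N_1$. The vector $U$ is uniform on the sphere of radius $(1-V^2)^{1/2}$ and independent of $S$. Let $\tilde U$ be uniform on the ball bounded by this sphere. The divergence theorem, used as in Brandwein and Strawderman (1991), and Lemma \ref{divergence} give the conditional relations
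\begin{align*}
E\,\frac{U'\tilde X_1}{Q(\tilde X,S)}=E\,U'J(y+tU)&=\frac{t(1-V^2)}{q}\,E\dv J(y+t\tilde U)\\
&\geq\frac{(q-2)\,t\,(1-V^2)}{q}\,E\,j(y+t\tilde U).
\end{align*}
The last expression is nonnegative and $\psi\geq1/p$. Hence, by (\ref{Qlower}),
$$M\geq\frac{(q-2)\,r\,t^2}{pq}\,E_0\left[\frac{\I\{V\geq v_0\}\,V(1-V^2)\,e^{-t^2V^2/2}}{Q(\Gamma+t\tilde Ui_1'+N,S)}\right]\geq\frac{c\,t^2e^{-t^2/2}}{(1+t)^2D}.$$
Since $(1+t)^2e^{-t^2/2}$ is bounded, the claim follows. \qed

\subsection{Dominating tests and confidence regions}

\begin{theorem}\label{normalthm}
Consider design (N) with $p\geq1$, $q\geq3$, $n\geq p+q+1$ and $0<\alpha<1$. Let $v_0$ be the median of $V$, let $Q=1+\tr(XS^{-1}X')$, and let $\varphi_\eps$ reject $H_0$ when
\begin{equation}\label{explicit}
P\leq\begin{cases}\displaystyle \alpha+\eps\,\frac{U'XS^{-1}Z}{RQ}-\frac{\eps^2}{Q}&\mbox{if }V\geq v_0,\\[3mm]
\displaystyle \alpha+\frac{\eps^2}{Q}&\mbox{if }V<v_0.\end{cases}
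\end{equation}
There exists $\eps_0=\eps_0(p,q,n,\alpha)>0$ such that, for $0<\eps\leq\eps_0$ and all $(B,\Sigma,\Omega)$,
$$E\varphi_\eps=\alpha\ \mbox{ if }\tau=0,\qquad E\varphi_\eps>E\varphi_0\ \mbox{ if }\tau\neq0.$$
In particular, the LRT is inadmissible.
\end{theorem}
\noindent{\bf Proof.} The test is (\ref{test}) with the choice (\ref{choice}), so its size is given by Proposition \ref{tangent}(a). For $t\geq T_0$, Proposition \ref{tangent}(c) and Lemma \ref{gain} give $\Delta>0$. For $0<t\leq T_0$, Proposition \ref{tangent}(b) and Lemma \ref{gain} give
$$\Delta\geq\frac{\eps t^2}{D}\,\big\{c\,e^{-T_0^2}-C\eps(1+T_0)^6\big\}.$$
Since $c$, $C$ and $T_0$ do not depend on $\eps$ or $\Gamma$, this is positive for all $\Gamma$ once $\eps$ is small enough. These statements hold given $W'W$, and integrating over $W'W$ completes the proof. \qed

\begin{example} (The $t$ test)
{\rm For $p=1$, we have $Q=\|Y\|^2/S$. When $V\geq v_0$, the test (\ref{explicit}) compares the usual two-sided $p$-value with
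$$\alpha+\eps\,\mbox{sgn}(Z)\,\frac{\sqrt S\;e'\hat Y}{\|Y\|^2}-\eps^2\frac{S}{\|Y\|^2},$$
where $\hat Y=HH'Y$ is the fit on the covariates alone. The unadjusted contrast is $e'Y=VZ+e'\hat Y$. So the test rejects a little more readily when the part removed by covariance adjustment has the same sign as the part retained. This amounts to shrinking the adjustment towards zero.}
\end{example}

\begin{remark}
{\rm The test (\ref{explicit}) is invariant under nonsingular linear transformations of the responses, and of the covariates. It is not invariant under $Y\mapsto Y+WB_0$, so there is no conflict with Marden and Perlman (1980). Together, their result and ours show that at conventional levels the LRT is admissible among invariant tests and yet inadmissible.}
\end{remark}

\begin{corollary}\label{region}
In the setting of Theorem \ref{normalthm}, let
$$\mathcal{C}_\eps=\{\tau_0\in\R^p:\ \varphi_\eps(Y-e\tau_0',W)=0\},$$
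and let $\mathcal{C}_0$ be the usual confidence ellipsoid, obtained in the same way from $\varphi_0$. For $0<\eps\leq\eps_0$ and all parameter values, $\mathcal{C}_\eps$ has coverage probability $1-\alpha$, it covers each $\tau_0\neq\tau$ with strictly smaller probability than $\mathcal{C}_0$, and it has strictly smaller expected volume.
\end{corollary}
\noindent{\bf Proof.} The data $(Y-e\tau_0',W)$ follow (\ref{model}) with parameter $\tau-\tau_0$, which gives the first two claims. Expected volume is the integral over $\tau_0$ of the probability of covering $\tau_0$ (Pratt, 1961). So the third claim follows if $\mathcal{C}_0$ has finite expected volume. Its volume is a constant multiple of $V^{-p}\det(S-ZZ')^{1/2}$. The two factors are independent and integrable, the first because $m>p$. \qed

\section{Extension to randomized experiments}\label{random}

In design (R), the imbalance $U$ takes finitely many values given $W$, and the divergence theorem is not available. We use instead three assignments with nearly equal values of $V$ and linearly independent imbalances. A fourth, badly balanced assignment receives the transferred size. Throughout this section $p=1$, $q\geq3$ and $2k\geq q+3$, so that $k\geq3$ and $m\geq2$.

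\subsection{A set of covariate configurations}

Let $e_0$ be the assignment which treats subjects $1,\ldots,k$. For $j=1,2,3$, let
$$e_j=e_0-2(2k)^{-1/2}(i_j-i_{k+1})$$
be the assignment obtained by exchanging subjects $j$ and $k+1$. The eight vectors $\pm e_0,\ldots,\pm e_3$ are distinct. Write $U_j,V_j$ for the values of $U,V$ at $e_j$, and let $\mathbf{U}=(U_1,U_2,U_3)$. The numbers $V_j$ and the matrix $\mathbf{U}'\mathbf{U}$ are continuous functions of the column space $\mathcal{W}$ of $W$, since they depend on $W$ only through the projector $HH'$.

\begin{lemma}\label{config}
There is a $q$-dimensional subspace $\mathcal{W}^\circ$ of $\R^n$ for which $V_0=0$, $V_1=V_2=V_3=v_*\in(0,1)$, and $\mathbf{U}'\mathbf{U}$ is nonsingular. For every density $f$, each neighbourhood of $\mathcal{W}^\circ$ contains $\mathcal{W}$ with positive probability.
\end{lemma}
\noindent{\bf Proof.} Let $\mathcal{W}_1$ be the span of $e_0$, $i_1-i_2$ and $i_2-i_3$. It lies in the span of $e_0,\ldots,e_3$. Obtain $\mathcal{W}^\circ$ by adjoining $q-3$ independent vectors of $\R^n$ orthogonal to $e_0,\ldots,e_3$, which is possible as $n\geq q+2$. Each $e_j$ has the same projection on $\mathcal{W}^\circ$ as on $\mathcal{W}_1$.

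Clearly $V_0=0$. The differences of $e_1,e_2,e_3$ lie in $\mathcal{W}_1$, so these vectors have a common residual. It is nonzero, because the vectors of $\mathcal{W}_1$ are constant on subjects $k+1,\ldots,2k$ and $e_1$ is not. The differences span a plane orthogonal to $e_0$, while the projection of $e_1$ has inner product $e_0'e_1=1-2/k\neq0$ with $e_0$. Hence the three projections are linearly independent, and $v_*<1$.

Now take an open neighbourhood of $\mathcal{W}^\circ$. The uncentered $2k\times q$ covariate matrices for which $\mathcal{W}$ belongs to it form a nonempty open set $\mathcal{O}$. This set is stable under positive scaling and under adding a common vector to all rows. Let $\mathcal{O}_1\subset\mathcal{O}$ be a ball, let $x_0$ be a Lebesgue density point of $\{f>0\}$, and let $w_0$ be the matrix with all rows equal to $x_0'$. Then $w_0$ is a density point of $\{f>0\}^{2k}$. For small $u>0$, the subset $w_0+u\mathcal{O}_1$ of $\mathcal{O}$ therefore meets $\{f>0\}^{2k}$ in a set of positive measure. \qed

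\medskip
Fix $\mathcal{W}^\circ$, and put $v_0=v_*/2$ and $\kappa=(1-\rho)v_0^2/2$. For $0<\delta\leq v_0$, let $\mathcal{N}_\delta$ be the open neighbourhood of $\mathcal{W}^\circ$ on which $V_0^2<\kappa$, $|V_j-v_*|<\delta$ for $j=1,2,3$, and the least eigenvalue of $\mathbf{U}'\mathbf{U}$ exceeds half its value at $\mathcal{W}^\circ$. For $\mathcal{W}\in\mathcal{N}_\delta$, take
\begin{equation}\label{choiceR}
L=(\mathbf{U}'\mathbf{U})^{-1}\mathbf{U}',\quad \lambda(\pm e_0)=3,\quad \lambda(\pm e_j)=-1,\quad a(\pm e_j)=\pm i_j\in\R^3
\end{equation}
for $j=1,2,3$, with all other values of $a$ and $\lambda$ equal to zero. Then $LU_j=i_j$. The conditions of Definition \ref{class} hold with $\pi_0=2/\binom{2k}{k}$, and with a bound $L_0$ which does not depend on $\delta$ or $W$. Consequently the constants $c,C,T_0$ do not depend on $\delta$, $b$ or $W$.

\subsection{Improvements on the $t$ test}

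\begin{lemma}\label{gainR}
For the choice (\ref{choiceR}), all $b\geq1$ and all $\mathcal{W}\in\mathcal{N}_\delta$:
\begin{enumerate}
\item[{\bf (a)}] $|M|\leq Ct^4e^{-\kappa t^2}/D$ for $t\geq1$;
\item[{\bf (b)}] there is a constant $c_1=c_1(q,k,\alpha)>0$, and for each $T\geq1$ a constant $C_T=C_T(q,k,\alpha)$, such that
$$M\geq\frac{t^2}{D}\,\big\{c_1e^{-t^2/2}-C_T(\delta+b^{-1/2})\big\}\qquad\mbox{for }0<t\leq T.$$
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} Put $\gamma=L\Gamma$, $\nu=LN$, and
$$J(x)=\frac{x}{bS+\|x\|^2}\quad(x\in\R^3),\qquad w(v,S)=e^{-t^2v^2/2}\sqrt S\,\sinh(trv\sqrt S).$$
At $d=\pm e_j$ we have $L\tilde X=\gamma+\nu\pm ti_j$. Each assignment has probability $\pi_0/2$, so Lemma \ref{dual} gives
\begin{equation}\label{MR}
M=\frac{\pi_0}{2}\sum_{j=1}^3\int_{-t}^tE_0\big[\,w(V_j,S)\,\partial_jJ_j(\gamma+\nu+si_j)\,\big]\,ds.
\end{equation}
Direct differentiation shows that
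\begin{equation}\label{Jbounds}
|\partial_jJ_j(x)|\leq\frac{1+1/S}{b+\|x\|^2},\qquad \|\nabla\partial_jJ_j(x)\|\leq C\Big(\frac{1+1/S}{b+\|x\|^2}\Big)^{3/2}.
\end{equation}
For $x$ on the segment from $\gamma$ to $\gamma+\nu+si_j$ with $|s|\leq t$, inequality (\ref{peetre}) gives
\begin{equation}\label{segment}
(b+\|x\|^2)^{-1}\leq2\{1+(\|\nu\|+t)^2\}/D.
\end{equation}

{\bf (a)} Since $r\leq\rho$ and $v_0\leq V_j\leq1$,
$$w(V_j,S)\leq tS\,e^{\rho tV_j\sqrt S-t^2V_j^2/2}\leq tS\,e^{\rho S/2}e^{-\kappa t^2}.$$
Insert this, (\ref{Jbounds}) and (\ref{segment}) into (\ref{MR}), and use the independence of $\nu$ and $S\sim\chi^2_m$.

{\bf (b)} For $t\leq T$ and $0\leq v\leq1$, both $w$ and $|\partial w/\partial v|$ are at most $C_T\,tSe^{T\sqrt S}$. So replacing $V_j$ by $v_*$ in (\ref{MR}) changes $M$ by at most $C_Tt^2\delta/D$. Next, by (\ref{Jbounds}), (\ref{segment}) and $D\geq b$,
$$|\partial_jJ_j(\gamma+\nu+si_j)-\partial_jJ_j(\gamma)|\leq C_T(1+\|\nu\|)^4(1+1/S)^{3/2}\,b^{-1/2}/D.$$
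The variable $S(1+1/S)^{3/2}e^{T\sqrt S}$ is integrable because $m\geq2$. So replacing the argument of $\partial_jJ_j$ by $\gamma$ changes $M$ by at most a further $C_Tt^2b^{-1/2}/D$. What remains is $\pi_0t\,E_0[w(v_*,S)\dv J(\gamma)]$. Now
$$\dv J(\gamma)=\frac{3bS+\|\gamma\|^2}{(bS+\|\gamma\|^2)^2}\geq\frac{1}{(1+S)D},\qquad w(v_*,S)\geq trv_*S\,e^{-t^2/2}.$$
This gives (b) with $c_1=\pi_0rv_*E[S/(1+S)]$. \qed

\begin{theorem}\label{randthm}
Consider design (R) with $q\geq3$, $2k\geq q+3$ and $0<\alpha<1$. There exist $\eps,\delta,b$, depending only on $(q,k,\alpha)$, with the following property. Let $\varphi^*$ be the test (\ref{test}) with the choice (\ref{choiceR}) when $\mathcal{W}\in\mathcal{N}_\delta$, and the $t$ test $\varphi_0$ otherwise. Then:
\begin{enumerate}
\item[{\bf (a)}] given the covariates, $\varphi^*$ has size exactly $\alpha$ and power at least that of $\varphi_0$;
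\item[{\bf (b)}] for every density $f$, every $\tau\neq0$ and all values of the nuisance parameters, $E\varphi^*>E\varphi_0$.
\end{enumerate}
\end{theorem}
\noindent{\bf Proof.} The size is given by Proposition \ref{tangent}(a). By Lemma \ref{config}, it suffices to show that $\Delta>0$ for all $t>0$, all $\Gamma$ and all $\mathcal{W}\in\mathcal{N}_\delta$. We choose the constants in three steps.

First, with $C$ as in Proposition \ref{tangent}(b), choose $\eps\leq\alpha_0/2$ such that
\begin{equation}\label{epschoice}
C\eps(1+T_0)^6<\tfrac12c_1e^{-T_0^2/2}.
\end{equation}
Second, by Proposition \ref{tangent}(c) and Lemma \ref{gainR}(a), for $t\geq T_0$,
$$\Delta\geq\eps\,\big\{c\,\eps t^{-2}e^{-\kappa t^2/2}-Ct^4e^{-\kappa t^2}\big\}/D.$$
Choose $T\geq T_0$ such that this is positive for all $t\geq T$. The choice does not involve $\delta$ or $b$.

Third, choose $\delta$ small and $b$ large, so that $C_T(\delta+b^{-1/2})\leq\frac12c_1e^{-T^2/2}$. By Lemma \ref{gainR}(b),
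$$M\geq\tfrac12c_1t^2e^{-t^2/2}/D>0\qquad\mbox{for }0<t\leq T.$$
For $T_0\leq t\leq T$, Proposition \ref{tangent}(c) now gives $\Delta>0$. For $0<t\leq T_0$, the same conclusion follows from Proposition \ref{tangent}(b) and (\ref{epschoice}). \qed

\begin{remark}
{\rm The proof does not use the randomness of $W$ until Lemma \ref{config} is invoked. For \emph{fixed} covariates with $\mathcal{W}\in\mathcal{N}_\delta$, the random allocation of treatments is by itself enough to make the $t$ test inadmissible.}
\end{remark}

\section{Concluding Remarks}

With three or more normal covariates, the likelihood ratio test for means with covariates is inadmissible for all response dimensions, sample sizes and levels. The same holds for the analysis of covariance $t$ test in a balanced randomized experiment, whatever the covariate density. In both cases a hypothesis which may be one-dimensional inherits a Stein effect from the nuisance coefficients, because the direction of the covariate imbalance is random.

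These are results about admissibility. We have not optimized $\eps$, the test of Theorem \ref{randthm} departs from the $t$ test only on a small set, and we do not claim that the gains are large enough to matter in practice. Finding dominating tests with substantial gains, for instance when $q$ is comparable to $n$, is a natural next problem. Our argument also leaves two cases open. One is $q=1,2$ at conventional levels, where the factor $q-2$ in Lemma \ref{divergence} gives no gain. The other is unbalanced randomization with nonnormal covariates, where the symmetry $d\mapsto-d$ is lost.

\section*{References}
{\small
\begin{description}
\item Anderson, T.W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\it Proc. Amer. Math. Soc.}, {\bf 6}, 170--176.
\item Baranchik, A.J. (1973). Inadmissibility of maximum likelihood estimators in some multiple regression problems with three or more independent variables. {\it Ann. Statist.}, {\bf 1}, 312--321.
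\item Brandwein, A.C. and Strawderman, W.E. (1991). Generalizations of James--Stein estimators under spherical symmetry. {\it Ann. Statist.}, {\bf 19}, 1639--1650.
\item Brown, L.D. (1990). An ancillarity paradox which appears in multiple linear regression. {\it Ann. Statist.}, {\bf 18}, 471--493.
\item Cochran, W.G. and Bliss, C.I. (1948). Discriminant functions with covariance. {\it Ann. Math. Statist.}, {\bf 19}, 151--176.
\item Cox, D.R. (1958). Some problems connected with statistical inference. {\it Ann. Math. Statist.}, {\bf 29}, 357--372.
\item Hoff, P. and Yu, C. (2019). Exact adaptive confidence intervals for linear regression coefficients. {\it Electron. J. Stat.}, {\bf 13}, 94--119.
\item Kiefer, J. and Schwartz, R. (1965). Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. {\it Ann. Math. Statist.}, {\bf 36}, 747--770.
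\item Kubokawa, T., Marchand, \'E. and Strawderman, W.E. (2014). On predictive density estimation for location families under integrated $L_2$ and $L_1$ losses. arXiv preprint.
\item Marden, J.I. (1983). Admissibility of invariant tests in the general multivariate analysis of variance problem. {\it Ann. Statist.}, {\bf 11}, 1086--1099.
\item Marden, J. and Perlman, M.D. (1980). Invariant tests for means with covariates. {\it Ann. Statist.}, {\bf 8}, 25--63.
\item Muirhead, R.J. (1982). {\it Aspects of Multivariate Statistical Theory}. Wiley, New York.
\item Perlman, M.D. and Wu, L. (1999). The emperor's new tests. {\it Statist. Sci.}, {\bf 14}, 355--381.
\item Pratt, J.W. (1961). Length of confidence intervals. {\it J. Amer. Statist. Assoc.}, {\bf 56}, 549--567.
\item Rao, C.R. (1949). On some problems arising out of discrimination with multiple characters. {\it Sankhy\=a}, {\bf 9}, 343--366.
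\item Sengupta, S. and Janson, L. (2024). The $\ell$-test: leveraging sparsity in the Gaussian linear model for improved inference. arXiv:2406.18390.
\item Spiess, J. (2017). Unbiased shrinkage estimation. arXiv:1708.06436.
\item Tsai, M.-T. (2017). Admissibility of invariant tests for means with covariates. arXiv:1704.00530.
\item Wang, H. (1999). Brown's paradox in the estimated confidence approach. {\it Ann. Statist.}, {\bf 27}, 610--626.
\end{description}
}

\end{document}
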